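\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\Sw}{\mathscr S}
\newcommand{\M}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Traces of intersection spaces]{Traces of intersection spaces over arbitrary Banach couples and their linear right inverses}
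\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the trace on a hyperplane of the intersection of two weighted Besov or Triebel--Lizorkin spaces with values in an arbitrary Banach couple, in every dimension and for all power weights in $A_\infty$. This confirms a conjecture of Meyries and Veraar and answers the optimality question left open by Agresti, Lindemulder and Veraar. Away from the critical smoothness we give necessary and sufficient conditions for the trace to have a bounded linear right inverse. On the real line we also obtain explicit trace spaces for general $A_\infty$-weights and for the critical smoothness, and we apply the latter to the two-phase Stefan problem.
\end{abstract}

\maketitle

\section{Introduction}

A maximal regularity theorem for a parabolic problem requires the exact space of initial or boundary values of its solutions. The solutions lie in an intersection of vector-valued function spaces, such as $H^{1,p}(\R_+;L^q)\cap L^p(\R_+;H^{2,q})$ for the heat equation. Inhomogeneous boundary conditions, free boundaries, memory terms and noise lead to fractional smoothness and to Triebel--Lizorkin spaces, and weights $w_\gamma(t)=|t|^\gamma$ are used to admit rough data.

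The basic result for such spaces is due to Meyries and Veraar \cite[Theorem 1.1]{MV14}. If $A$ is a positive operator on a Banach space $X$, $1<p<\infty$, $-1<\gamma<p-1$ and $s<\frac{1+\gamma}p<s+\alpha$, then
\begin{equation}\label{eq:MV}
\tr\big(F^{s+\alpha}_{p,q}(\R,w_\gamma;X)\cap F^s_{p,q}(\R,w_\gamma;D_A(\alpha,v))\big)=D_A\Big(s+\alpha-\frac{1+\gamma}p,p\Big)
\end{equation}
for all $q,v\in[1,\infty]$, and the resolvent of $A$ provides a linear right inverse. They left surjectivity open for $\gamma\ge p-1$, and they conjectured a formula for $\R^d$. Agresti, Lindemulder and Veraar \cite{ALV} extended the boundedness of the trace on the line to arbitrary Banach couples, with different exponents in the two spaces. They observed that their target space is not always optimal and left the range undetermined.

In this article we answer these questions, and we decide when a linear right inverse exists. Write the points of $\R^d$, $d\ge1$, as $z=(z',t)\in\R^{d-1}\times\R$, and let $w_\gamma(z)=|t|^\gamma$ and $\tr u=u|_{t=0}$. Let $(X_0,X_1)$ be a Banach couple. For $i=0,1$ choose, independently of each other,
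\begin{equation}\label{eq:Ei}
\E_i=F^{s_i}_{p_i,q_i}(\R^d,w_{\gamma_i};X_i)\quad\text{or}\quad \E_i=B^{s_i}_{p_i,q_i}(\R^d,w_{\gamma_i};X_i),
\end{equation}
where $s_i\in\R$, $p_i\in[1,\infty)$, $q_i\in[1,\infty]$ and $\gamma_i>-1$. Put $r_i=p_i$ for an $F$-space, $r_i=q_i$ for a $B$-space, and
\[
\delta_i=s_i-\frac{1+\gamma_i}{p_i},\qquad Y_i=L^{p_i}(\R^{d-1};X_i),\qquad \B_i=B^{\delta_i}_{p_i,r_i}(\R^{d-1};X_i).
\]
For $d=1$ this means $Y_i=\B_i=X_i$. If $\delta_1<0<\delta_0$, we set
\begin{equation}\label{eq:theta}
\theta=\frac{\delta_0}{\delta_0-\delta_1},\qquad \frac1r=\frac{1-\theta}{r_0}+\frac\theta{r_1}.
\end{equation}
For $v\in(1,\infty]$ let $(X_0,X_1)_{\log,v}$ consist of the $x\in X_0$ with finite norm
\[
\|x\|_{X_0}+\Big\|\frac{K(\tau,x)}{\tau(1+|\log\tau|)}\Big\|_{L^v((0,1),d\tau/\tau)},
\]
where $K$ is the $K$-functional. We write $\tr(\E)=\T$ if $\tr:\E\to\T$ is continuous and surjective.

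\begin{theorem}\label{thm:main}
Let $(X_0,X_1)$ be a Banach couple, let $\E_0,\E_1$ be as in \eqref{eq:Ei}, and let $\delta_0>0$.
\begin{enumerate}[\rm(i)]
\item If $\delta_1<0$, then
\[
\tr(\E_0\cap\E_1)=\B_0\cap(Y_0,Y_1)_{\theta,r}.
\]
For two $F$-spaces this equals $B^{\delta_0}_{p_0,p_0}(\R^{d-1};X_0)\cap L^r(\R^{d-1};(X_0,X_1)_{\theta,r})$.
\item If $\delta_1=0$ and $d=1$, then $\tr(\E_0\cap\E_1)=(X_0,X_1)_{\log,r_1}$ for $r_1>1$, and $\tr(\E_0\cap\E_1)=X_0\cap X_1$ for $r_1=1$.
\item If $\delta_1>0$, then $\tr(\E_0\cap\E_1)=\B_0\cap\B_1$, and there is a bounded linear right inverse.
\end{enumerate}
\end{theorem}

In case (i) a linear right inverse may fail to exist. Let $T_\infty=X_0\cap(X_0,X_1)_{\theta,\infty}$. We say that the couple has \emph{property $(L_\theta)$} if there are linear maps $V(\tau):T_\infty\to X_0\cap X_1$ such that
\begin{equation}\label{eq:L}
\|x-V(\tau)x\|_{X_0}+\tau\|V(\tau)x\|_{X_1}\le C\tau^\theta\|x\|_{T_\infty},\qquad 0<\tau\le1.
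\end{equation}

\begin{theorem}\label{thm:linear}
In the situation of Theorem \ref{thm:main}(i), let $X_0\cap X_1\ne\{0\}$. The trace has a bounded linear right inverse if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item $X_0\cap X_1$ is closed in $X_0$, and $B^{\delta_0}_{p_0,r_0}(\R^{d-1})\hookrightarrow B^{\delta_1}_{p_1,r_1}(\R^{d-1})$.
\item The couple has property $(L_\theta)$, $r_0=r_1$, and in case $d\ge2$ also $p_0=p_1$.
\end{enumerate}
\end{theorem}

Alternative (a) is degenerate: there the trace norm is equivalent to that of $\B_0$. The scalar embedding in (a) is automatic for $d=1$. For $d\ge2$ it is well known to be equivalent to
\begin{equation}\label{eq:emb}
p_0\le p_1\quad\text{and}\quad \delta_0-\delta_1\ge(d-1)\Big(\frac1{p_0}-\frac1{p_1}\Big),
\end{equation}
together with $r_0\le r_1$ if the second inequality is an equality.

Both theorems are independent of the parameter $q_i$ of an $F$-space. By \eqref{eq:sandwich} below they therefore apply to Bessel-potential, Sobolev and Lebesgue spaces, with $r_i=p_i$, if $p_i>1$ and $\gamma_i<p_i-1$. For example, let $p_0,p_1\in(1,\infty)$. The trace on
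\[
W^{1,p_0}(\R;L^2(\R^n))\cap L^{p_1}(\R;H^{2,2}(\R^n))
\]
has a bounded linear right inverse only for $p_0=p_1$. For $d\ge2$, the trace on $W^{1,p_0}(\R^d)\cap L^{p_1}(\R^d)$ has one precisely when $W^{1,p_0}(\R^d)\hookrightarrow L^{p_1}(\R^d)$. So the failure of linear lifting that Peetre \cite{Pe79} found for $W^{1,1}$ is common among reflexive intersection spaces. Property $(L_\theta)$ holds for quasi-linearizable couples and fails for $(\ell^a,\ell^b)$ with $b<a$. It can depend on $\theta$, so quasi-linearizability is not necessary; see Examples \ref{ex:lp} and \ref{ex:theta}.

For positive operators we obtain the formula conjectured in \cite[Section 1]{MV14}, without the restriction $\gamma<p-1$ and without the angle condition of \cite[Corollary 4.7]{MV14}.

\begin{corollary}\label{cor:positive}
Let $A$ be a positive operator on $X$, $d\ge1$, $p\in(1,\infty)$, $q,v\in[1,\infty]$, $\gamma>-1$ and $\alpha,\beta>0$. Assume $s<\frac{1+\gamma}p<s+\alpha$ and put $\delta=s+\alpha-\frac{1+\gamma}p$. Then
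\begin{multline*}
\tr\big(F^{s+\alpha}_{p,q}(\R^d,w_\gamma;X)\cap F^s_{p,q}(\R^d,w_\gamma;D_A(\beta,v))\big)\\
=B^\delta_{p,p}(\R^{d-1};X)\cap L^p(\R^{d-1};D_A(\delta\beta/\alpha,p)).
\end{multline*}
For $d=1$ and $B$-spaces the trace space is $D_A(\delta\beta/\alpha,q)$. For $d=1$, $F$-spaces and $s=\frac{1+\gamma}p$ it is $(X,D_A(\beta,v))_{\log,p}$. In each case there is a bounded linear right inverse.
\end{corollary}

We mention some further related work. For Sobolev spaces of integer order on the line, Theorem \ref{thm:main}(i) is essentially the trace method of Lions, where quasi-linearizability is the classical sufficient condition for a linear right inverse \cite[Section 1.8]{Tr78}. Choi, Lee, Seo and Woo \cite{CLSW} prove trace and extension theorems on the half-line with $A_p$-weights, for the first derivative and for a class of nonlocal derivatives of lower order. Traces of the scalar space $W^{1,p_0}\cap L^{p_1}$ are studied by Denk, Gmeineder and Stephan \cite{DGS}, who use a nonlinear lifting. Concrete anisotropic and mixed-order spaces are treated in \cite{DR,JS,Li,NS}.

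Our starting point is Theorem \ref{thm:seq}, which replaces the trace by a summation operator on a sequence space. It holds for any finite intersection, all smoothness parameters and arbitrary $A_\infty$-weights. Its proof combines the disjoint slabs of Frazier and Jawerth \cite[Section 11]{FJ} with an extension operator of the kind used in \cite{JS}. We apply this operator to an arbitrary band-limited decomposition of the boundary value, not only to its Littlewood--Paley decomposition. This makes the operator $A$ and the reflection at $t=0$ unnecessary.

In Section \ref{sec:traces} we prove Theorem \ref{thm:main}, together with an explicit formula for general weights on the line. For $\delta_1=0$ and $d\ge2$ we have only the series description of Theorem \ref{thm:seq}; Remark \ref{rem:rest} shows that the obvious closed formula is false. Theorem \ref{thm:linear} is proved in Section \ref{sec:linear}. There a localization argument shows that splitting of the summation operator does not depend on $r$, and averaging over signs gives the restrictions on the exponents. Section \ref{sec:stefan} treats a critical exponent in the Stefan problem which is excluded in \cite{MV14}.

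\medskip

\emph{Notations.} Banach spaces are complex. The spectrum of a distribution is the support of its Fourier transform. We write $\lesssim$ and $\eqsim$ for estimates up to constants that depend only on the spaces and parameters involved, and $r'$ for the conjugate exponent of $r$. Sequences are indexed by $\N_0$ unless stated otherwise. From now on, right and left inverses are understood to be bounded and linear.

\section{Preliminaries}

\subsection{Weighted function spaces}
Fix $\varphi\in\Sw(\R^d)$ with $\widehat\varphi(\xi)=1$ for $|\xi|\le1$ and $\widehat\varphi(\xi)=0$ for $|\xi|\ge\frac32$. For $a\ge0$ let $P_a$ be the Fourier multiplier with symbol $\widehat\varphi(2^{-a}\xi)$. Put $P_{-1}=0$ and $S_j=P_j-P_{j-1}$ for $j\in\N_0$. The corresponding operators on $\R^{d-1}$ are denoted by $P'_j$ and $S'_j$. For $d=1$ we let $P'_j$, $j\ge0$, be the identity.

Let $p\in[1,\infty)$, $q\in[1,\infty]$ and $w\in A_\infty$. The spaces $F^s_{p,q}(\R^d,w;X)$ and $B^s_{p,q}(\R^d,w;X)$ consist of the $u\in\Sw'(\R^d;X)$ with finite norm $\|(2^{js}\|S_ju\|_X)_j\|_{\mathcal L}$, where
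\[
\mathcal L=L^p(\R^d,w;\ell^q)\qquad\text{and}\qquad\mathcal L=\ell^q(L^p(\R^d,w)),
\]
respectively; see \cite{MV12}. One has $w_\gamma\in A_\infty$ for all $\gamma>-1$. If $p>1$ and $w\in A_p$, then
\begin{equation}\label{eq:sandwich}
F^s_{p,1}(\R^d,w;X)\hookrightarrow H^{s,p}(\R^d,w;X)\hookrightarrow F^s_{p,\infty}(\R^d,w;X),
\end{equation}
and the same holds for $W^{s,p}$ with $s\in\N_0$ \cite[Proposition 3.12]{MV12}.

As in \cite{JS}, we define
\[
\tr u=\sum_{j\ge0}(S_ju)(\cdot,0)
\]
whenever this series converges in $\Sw'(\R^{d-1};X)$. For Schwartz functions this is the pointwise trace. If $\delta_0>0$, then Step 1 in the proof of Theorem \ref{thm:seq} shows that $\tr$ is bounded from $B^{s_0-\e}_{p_0,1}(\R^d,w_{\gamma_0};X_0)\supseteq\E_0$ to $Y_0$ for $0<\e<\delta_0$. Hence it agrees with the trace defined by density.

\subsection{Maximal inequalities}
Let $\M$ be the Hardy--Littlewood maximal operator, and let $\M_\rho f=(\M\|f\|_X^\rho)^{1/\rho}$. Given $p$ and $w\in A_\infty$, we fix $\rho\in(0,1)$ with $w\in A_{p/\rho}$. By Muckenhoupt's theorem and the weighted Fefferman--Stein inequality \cite{AJ}, the operator $\M_\rho$ is then bounded on $L^p(\R^d,w)$ and, applied termwise, on $\mathcal L$. We also need the following standard estimates.

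\begin{lemma}
Let $N>0$, let $\alpha$ be a multi-index, and let $f\in\Sw'(\R^d;X)$ have spectrum in $\{|\xi|\le2^{j+3}\}$. Then
\begin{align}
\|\partial^\alpha f(z)\|^\rho&\lesssim 2^{j|\alpha|\rho}\,2^{jd}\int_{\R^d}(1+2^j|z-y|)^{-N}\|f(y)\|^\rho\,dy,\label{eq:submean}\\
\|\partial^\alpha f(z)\|&\lesssim 2^{j|\alpha|}\M_\rho f(\tilde z)\qquad\text{if }|z-\tilde z|\le2^{-j}.\label{eq:peetre}
\end{align}
\end{lemma}

\begin{proof}
We may assume $j=0$ and $z=0$. Choose $\zeta\in\Sw(\R^d)$ with compact spectrum, $\zeta(0)=1$ and $\partial^\beta\zeta(0)=0$ for $0<|\beta|\le|\alpha|$. For $x^*\in X^*$ the Schwartz function $h=\zeta\langle f,x^*\rangle$ has spectrum in a fixed ball, and $\partial^\alpha h(0)=\langle\partial^\alpha f(0),x^*\rangle$. Nikolskii's inequality $\|\partial^\alpha h\|_\infty\lesssim\|h\|_{L^\rho}$ \cite[Section 1.3.2]{Tr83} gives \eqref{eq:submean}. Taking $N=d+1$, we get \eqref{eq:peetre}.
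\end{proof}

\subsection{Interpolation}\label{sec:interp}
Let $Z=(Z_0,Z_1)$ be a Banach couple, $\delta_1<0<\delta_0$ and $r_0,r_1\in[1,\infty]$. Define $\theta$ and $r$ by \eqref{eq:theta}, so that $(1-\theta)\delta_0+\theta\delta_1=0$. We put $T_r(Z)=Z_0\cap(Z_0,Z_1)_{\theta,r}$ and
\[
J_j(x)=\max_{i=0,1}2^{j\delta_i}\|x\|_{Z_i},\qquad K_j(x)=\inf_{x=a+b}\big(2^{j\delta_0}\|a\|_{Z_0}+2^{j\delta_1}\|b\|_{Z_1}\big).
\]
Let $\ell^v_\delta(Z_i)$ be the space of sequences with $(2^{j\delta}y_j)_j\in\ell^v(Z_i)$, and let
\[
\bs_{r_0,r_1}(Z)=\ell^{r_0}_{\delta_0}(Z_0)\cap\ell^{r_1}_{\delta_1}(Z_1),\qquad \Sigma y=\sum_jy_j.
\]
We norm $\bs_r(Z)=\bs_{r,r}(Z)$ by $\|(J_j(y_j))_j\|_{\ell^r}$. By Young's inequality,
\begin{equation}\label{eq:partial}
\|a\|_{\ell^{r_0}_{\delta_0}(Z_0)}+\|b\|_{\ell^{r_1}_{\delta_1}(Z_1)}\lesssim\|y\|_{\bs_{r_0,r_1}(Z)},\qquad\text{where } a_j=\sum_{l>j}y_l,\quad b_j=\sum_{l\le j}y_l.
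\end{equation}
The next lemma is a one-sided form of the Lions--Peetre method of means \cite{LP,Pe63}. We include a proof which covers infinite exponents.

\begin{lemma}\label{lem:means}
The operator $\Sigma$ maps $\bs_{r_0,r_1}(Z)$ continuously onto $T_r(Z)$.
\end{lemma}

\begin{proof}
First let the sequences be indexed by $\Z$. For $r_0=r_1$ their sums form the space $(Z_0,Z_1)_{\theta,r}$, by the equivalence of the $J$- and the $K$-method \cite[Sections 3.2 and 3.3]{BL}. We claim that any two pairs $(r_0,r_1)$ and $(\tilde r_0,\tilde r_1)$ with the same $r$ give the same sums. There is $a\in\R$ with $1/\tilde r_i=1/r_i+a\delta_i$ for $i=0,1$. If $y$ has norm one for the first pair, there are $c_j>0$ with $\sum_jc_j\lesssim1$ and $2^{j\delta_i}\|y_j\|_{Z_i}\le c_j^{1/r_i}$. After convolving $(c_j)$ with $(2^{-\e|j|})$ for small $\e$, we have $|a\log_2(c_{j+1}/c_j)|\le\frac12$. Move $y_j$ to the position $\pi(j)=\lfloor j+a\log_2c_j\rfloor$. At most two terms arrive at each position, and $2^{\pi(j)\delta_i}\|y_j\|_{Z_i}\lesssim c_j^{1/\tilde r_i}$. This proves the claim, with norm estimates.

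One-sided series also converge in $Z_0$, so $\Sigma$ maps continuously into $T_r(Z)$. Conversely, write $x\in T_r(Z)$ as a two-sided sum and replace the terms with $j\le0$ by the single term $\sum_{j\le0}y_j=x-\sum_{j>0}y_j$. The first expression bounds it in $Z_1$ and the second in $Z_0$.
\end{proof}

\section{Reduction to sequence spaces}

Let $I_j=(2^{-j-1},2^{-j})$. To a space $F^s_{p,q}(\R^d,w;X)$ or $B^s_{p,q}(\R^d,w;X)$ we associate the space of all sequences $g=(g_j)$ in $\Sw'(\R^{d-1};X)$ such that $g_j$ has spectrum in $\{|\xi'|\le2^{j+1}\}$ and the norm
\begin{equation}\label{eq:enorm}
\big\|\big(2^{js}\|g_j\otimes\one_{I_j}\|_{L^p(\R^d,w;X)}\big)_j\big\|_{\ell^r}=\big\|\big(2^{js}\|g_j\otimes\one_{I_j}\|_X\big)_j\big\|_{\mathcal L}
\end{equation}
is finite. Here $r=p$ for $F$ and $r=q$ for $B$. In the $F$-case the equality holds because the $I_j$ are disjoint.

\begin{theorem}\label{thm:seq}
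Let $X_0,\dots,X_m$ be continuously embedded in a Banach space $\mathcal X$. Let $\E_i$ be $F^{s_i}_{p_i,q_i}(\R^d,w_i;X_i)$ or $B^{s_i}_{p_i,q_i}(\R^d,w_i;X_i)$, where $w_i\in A_\infty(\R^d)$, and let $\be_i$ be the associated sequence space. Put $\E=\bigcap_i\E_i$ and $\be=\bigcap_i\be_i$.
\begin{enumerate}[\rm(i)]
\item The trace exists for all $u\in\E$ if and only if $\Sigma g$ converges in $\Sw'(\R^{d-1};\mathcal X)$ for all $g\in\be$.
\item In that case $\tr(\E)=\Sigma\be$, where $\Sigma\be$ has the quotient norm. Moreover, $\tr$ has a right inverse if and only if $\Sigma:\be\to\Sigma\be$ has one.
\item Let $\be^{(l)}$ be defined with $s_i-l$ in place of $s_i$. If $k\in\N_0$ and $\Sigma$ is defined on $\be^{(k)}$, then $u\mapsto(\tr\partial_t^lu)_{l=0}^k$ maps $\E$ continuously onto $\prod_{l=0}^k\Sigma\be^{(l)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $0\le l\le k$. In Steps 1 and 2 we consider a single space and omit the index $i$.

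\emph{Step 1.} Put $Q_lu=((\partial_t^lS_ju)(\cdot,0))_j$. Its entries have the required spectra, by the Paley--Wiener--Schwartz theorem. By \eqref{eq:peetre},
\[
\|(Q_lu)_j\otimes\one_{I_j}\|_X\lesssim2^{jl}\M_\rho(S_ju)\qquad\text{on }\R^d.
\]
Hence $Q_l:\E\to\be^{(l)}$ is bounded, by \eqref{eq:enorm}.

\emph{Step 2.} Choose $\eta_l\in\Sw(\R)$ with spectrum in $(6,7)$ such that $\eta_l^{(l)}(0)=1$ and all its other derivatives of order $0,\dots,k$ vanish at $0$. This is possible since the monomials are linearly independent on $(6,7)$. For $g\in\be^{(l)}$ put
\[
u_j(z',t)=2^{-jl}\eta_l(2^jt)g_j(z'),\qquad \ext_lg=\sum_ju_j.
\]
If $y=(y',\sigma)$ with $\sigma\in I_j$, then $1+2^j|z-y|\le(1+2^j|z'-y'|)(2+2^j|t|)$. We apply \eqref{eq:submean} on $\R^{d-1}$ with $N=d+1$, use the decay of $\eta_l$, and average over $\sigma\in I_j$. This gives
\[
\|2^{jl}u_j(z)\|^\rho\lesssim2^{jd}\int_{\R^d}\frac{\|(g_j\otimes\one_{I_j})(y)\|^\rho}{(1+2^j|z-y|)^{d+1}}\,dy\lesssim\M_\rho(g_j\otimes\one_{I_j})(z)^\rho,
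\]
and therefore
\begin{equation}\label{eq:uj}
\|(2^{js}\|u_j\|_X)_j\|_{\mathcal L}\lesssim\|g\|_{\be^{(l)}}.
\end{equation}
The spectrum of $u_j$ lies in the annulus $6\cdot2^j<|\xi|<8\cdot2^j$. By \eqref{eq:peetre},
\[
\|u_j(z)\|\,w(\{y:|y-z|<2^{-j}\})^{1/p}\lesssim\|u_j\|_{L^p(\R^d,w;X)}.
\]
As $w$ is doubling, $\|u_j(z)\|\lesssim2^{jL}(1+|z|)^L\|g\|_{\be^{(l)}}$ for some $L$. Together with the location of the spectra, this shows that $\sum_ju_j$ converges in $\Sw'(\R^d;X)$. On the above annulus the symbol of $S_{j+3}$ equals one, and the symbols of all other $S_{j'}$ vanish. Thus
\begin{equation}\label{eq:shift}
(S_j\ext_lg)_j=(0,0,0,u_0,u_1,\dots),
\end{equation}
and $\ext_l:\be^{(l)}\to\E$ is bounded by \eqref{eq:uj}.

\emph{Step 3.} The operators $Q_l$ and $\ext_l$ do not depend on $i$, so they are bounded between the intersections. By definition and by \eqref{eq:shift},
\[
\tr\partial_t^lu=\Sigma Q_lu,\qquad \tr\partial_t^l\ext_lg=\Sigma g,\qquad \tr\partial_t^{l'}\ext_lg=0\quad(l'\le k,\ l'\ne l),
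\]
where in each identity one side exists if and only if the other does. This proves (i), (iii) and the first part of (ii). The quotient seminorms are norms, since the traces are continuous into $\Sw'(\R^{d-1};\mathcal X)$ by the Banach--Steinhaus theorem. Finally, if $R$ is a right inverse of $\Sigma$, then $\ext_0R$ is one of $\tr$; and if $R$ is a right inverse of $\tr$, then $Q_0R$ is one of $\Sigma$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: identification of the trace spaces}\label{sec:traces}

Since $\int_{I_j}t^\gamma\,dt\eqsim2^{-j(1+\gamma)}$, for the spaces \eqref{eq:Ei} the norm of $\be_i$ is equivalent to that of $\ell^{r_i}_{\delta_i}(Y_i)$. By Theorem \ref{thm:seq} we have to compute $\Sigma\be$ for $\be=\be_0\cap\be_1$. We write $Y=(Y_0,Y_1)$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (iii)]
\emph{Step 1.} Let $\delta_i>0$ and $(g_j)\in\be_i$. Then $g=\sum_jg_j$ converges in $Y_i$, and the spectral condition gives $\|S'_kg\|_{Y_i}\lesssim\sum_{j\ge k-2}\|g_j\|_{Y_i}$. By Young's inequality, $\Sigma:\be_i\to\B_i$ is bounded. This proves (iii), because $g\mapsto(S'_jg)_j$ is a right inverse from $\B_0\cap\B_1$ to $\be$. In case (i), it gives $\Sigma\be\hookrightarrow\B_0\cap(Y_0,Y_1)_{\theta,r}$ when combined with Lemma \ref{lem:means}.

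\emph{Step 2.} Let $\delta_1<0$ and $g\in\B_0\cap(Y_0,Y_1)_{\theta,r}\subseteq T_r(Y)$. By Lemma \ref{lem:means}, $g=\Sigma y$ for some $y\in\bs_{r_0,r_1}(Y)$. Define $a_j,b_j$ as in \eqref{eq:partial}, so that $a_j+b_j=g$, and put
\begin{equation}\label{eq:gj}
g_j=P'_jb_j-P'_{j-1}b_{j-1}=S'_jg-P'_ja_j+P'_{j-1}a_{j-1}.
\end{equation}
The spectrum of $g_j$ lies in $\{|\xi'|\le2^{j+1}\}$, and the $P'_j$ are uniformly bounded on $Y_0$ and $Y_1$. We estimate the first expression in $\ell^{r_1}_{\delta_1}(Y_1)$ and the second in $\ell^{r_0}_{\delta_0}(Y_0)$. By \eqref{eq:partial},
\[
\|(g_j)\|_{\be}\lesssim\|g\|_{\B_0}+\|y\|_{\bs_{r_0,r_1}(Y)}.
\]
Moreover, $\sum_{j\le k}g_j=P'_kg-P'_ka_k\to g$ in $Y_0$. Hence $g\in\Sigma\be$. For two $F$-spaces one has $r_i=p_i$, and then $(Y_0,Y_1)_{\theta,r}=L^r(\R^{d-1};(X_0,X_1)_{\theta,r})$ by \cite[Theorem 1.18.4]{Tr78}.
\end{proof}

The critical case will follow from a result for general weights. Let $d=1$, let $\E_0,\E_1$ be as in Theorem \ref{thm:seq} with $w_0,w_1\in A_\infty(\R)$, and assume $r_0=r_1=r\in(1,\infty]$. The norm of $\be_i$ is now
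\[
\|(\omega_{i,j}\|x_j\|_{X_i})_j\|_{\ell^r},\qquad \omega_{i,j}=2^{js_i}w_i(I_j)^{1/p_i}.
\]
If $X_i\ne\{0\}$, the trace thus exists on $\E_i$ exactly when $(1/\omega_{i,j})_j\in\ell^{r'}$. If this holds for both $i$, then clearly $\Sigma\be=X_0\cap X_1$. Suppose that it holds for $i=0$ and fails for $i=1$. Then
\[
\psi(\tau)=\big\|\big(\min\{1/\omega_{0,j},\tau/\omega_{1,j}\}\big)_j\big\|_{\ell^{r'}}\qquad\text{and}\qquad\psi^*(\tau)=\tau/\psi(\tau)
\]
are continuous and nondecreasing, and both tend to $0$ as $\tau\to0$.

For $1=\tau_0>\tau_1>\cdots>0$ write $\psi_k=\psi(\tau_k)$ and $\psi_k^*=\psi^*(\tau_k)$. We call $(\tau_k)$ \emph{balanced} if there are $C,\e>0$ with
\[
\max\Big\{\frac{\psi_l}{\psi_k},\frac{\psi^*_l}{\psi^*_k}\Big\}\le C2^{-\e(l-k)}\quad(l\ge k),\qquad
\min\Big\{\frac{\psi_k}{\psi_{k+1}},\frac{\psi^*_k}{\psi^*_{k+1}}\Big\}\le C.
\]
For instance, one can let $\tau_{k+1}$ be the largest $\tau$ with $\psi(\tau)\le\psi_k/2$ and $\psi^*(\tau)\le\psi^*_k/2$. The passage from the $J$- to the $K$-method along such sequences is due to Janson \cite{Ja}; see also \cite{Ma}, and \cite{CFKU} for the logarithmic case. We give a direct argument for the version needed here.

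\begin{theorem}\label{thm:weights}
In this situation, for every balanced sequence, $\tr(\E_0\cap\E_1)$ is the space of all $x\in X_0$ with finite norm
\[
\|x\|_{X_0}+\big\|\big(K(\tau_k,x)/\psi(\tau_k)\big)_k\big\|_{\ell^r}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1.} Put $\mu_{kj}=\min\{1/(\omega_{0,j}\psi_k),\psi_k^*/\omega_{1,j}\}$. Each row $(\mu_{kj})_j$ has norm one in $\ell^{r'}$. With $\tau_{-1}=\infty$, the sets $G_l=\{j:\tau_l\le\omega_{1,j}/\omega_{0,j}<\tau_{l-1}\}$, $l\ge0$, partition $\N_0$. Let $j\in G_l$. For $k\ge l$ the minimum defining $\mu_{kj}$ is its second entry, so $\mu_{kj}\lesssim2^{-\e(k-l)}\mu_{lj}$. For $k<l$ it is the first entry, so $\mu_{kj}\lesssim2^{-\e(l-k)}\mu_{l-1,j}$. Hence
\begin{equation}\label{eq:mu}
\|(\mu_{kj})_{j\in G_l}\|_{\ell^{r'}}\lesssim2^{-\e|k-l|}.
\end{equation}
Let $x=\sum_jx_j$, where $c_j=\max_i\omega_{i,j}\|x_j\|_{X_i}$ defines an element $c\in\ell^r$. Then $\|x\|_{X_0}\lesssim\|c\|_{\ell^r}$ and
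\[
\frac{K(\tau_k,x)}{\psi_k}\le\sum_j\mu_{kj}c_j\lesssim\sum_l2^{-\e|k-l|}\|c\|_{\ell^r(G_l)}.
\]
Young's inequality yields the continuity of the trace.

\emph{Step 2.} Conversely, let $x\in X_0$ and suppose that $c_k=K(\tau_k,x)/\psi_k$ defines an element of $\ell^r$. Choose $x=a_k+b_k$ with $\|a_k\|_{X_0}+\tau_k\|b_k\|_{X_1}\lesssim K(\tau_k,x)$. Put $y_0=b_0$ and $y_k=b_k-b_{k-1}=a_{k-1}-a_k$ for $k\ge1$. Then $x=\sum_ky_k$, absolutely in $X_0$, and for $k\ge1$
\[
\|y_k\|_{X_0}\lesssim d_k\psi_{k-1},\qquad\|y_k\|_{X_1}\lesssim d_k/\psi^*_k,\qquad d_k=c_{k-1}+c_k.
\]
Since the sequence is balanced, both estimates hold with a common index $k'\in\{k-1,k\}$ on $\psi$ and $\psi^*$. They also hold for $k=k'=0$ with $d_0=\|x\|_{X_0}+c_0$. Thus
\[
\max_i\omega_{i,j}\|y_k\|_{X_i}\lesssim d_k/\mu_{k'j},\qquad j\ge0.
\]
By \eqref{eq:mu} there is $L$ such that, for every $k$, the $k$th row has norm greater than $\frac12$ on $H_k=\bigcup_{|l-k|\le L}G_l$. By duality there are $\nu_{kj}\ge0$, vanishing for $j\notin H_k$, with $\|(\nu_{kj})_j\|_{\ell^r}\le2$ and $\sum_j\nu_{kj}\mu_{kj}=1$. The sequence $(\nu_{k'j}\mu_{k'j}y_k)_j$ has sum $y_k$ and norm $\lesssim d_k$ in $\be$. The supports of these sequences have bounded overlap. Their sum over $k$ therefore has norm $\lesssim\|(d_k)\|_{\ell^r}$ in $\be$, and $\Sigma$ maps it to $x$.
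\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Here $\be=\ell^{r_0}_{\delta_0}(X_0)\cap\ell^{r_1}(X_1)$, and the case $r_1=1$ is immediate. Let $r=r_1>1$, and assume first that $r_0=r$. Then $\psi(\tau)\eqsim\tau(1+|\log\tau|)^{1/r'}$ on $(0,1]$, and $\tau_k=2^{1-2^k}$ is balanced with $\psi_k^*\eqsim2^{-k/r'}$. The norm of $(1+|\log\tau|)^{-1}$ in $L^r((\tau_{k+1},\tau_k),d\tau/\tau)$ is also $\eqsim2^{-k/r'}$, and $K(\tau,x)/\tau$ is monotone. So Theorem \ref{thm:weights} gives $\Sigma\be=(X_0,X_1)_{\log,r}$. This space does not depend on $\delta_0>0$. The general case therefore follows from
$\ell^r_{2\delta_0}\hookrightarrow\ell^{r_0}_{\delta_0}\hookrightarrow\ell^r_{\delta_0/2}$.
\end{proof}

\begin{remark}\label{rem:rest}
(i) For $d=1$ and $X_0\cap X_1\ne\{0\}$, the remaining cases $\delta_0,\delta_1\le0$ are elementary. If neither $(\delta_i,r_i)$ equals $(0,1)$, the sequence $(x/(j+1))_j$ shows that the trace does not exist. If both do, the trace space is $X_0\cap X_1$. If only $(\delta_0,r_0)$ does, it is the closure of $X_0\cap X_1$ in $X_0$. To see this, write $x$ as an absolutely convergent series in $X_0$ with terms in $X_0\cap X_1$, and spread each term evenly over the positions $N\le j<2N$. This preserves its norm in $\ell^1(X_0)$, and its norm in $\be_1$ is as small as we wish for large $N$.

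(ii) For $d\ge2$ and $\delta_1=0$ the trace space need not be $\B_0\cap(Y_0,Y_1)_{\log,r_1}$. Take $p_i=r_i=2$, $\delta_0=1$, $X_0=\ell^2$ and $X_1=\ell^2_1$. Let $g=2^{-k-N}h\otimes e_{k+N}$, where $\|h\|_{L^2}=1$ and $h$ has spectrum in $2^{k+1}<|\xi'|<2^{k+2}$. The norm of $g$ in the space just named is $\lesssim2^{-N}+(k+N)^{-1/2}$. If $g=\sum_jg_j$ with $(g_j)\in\be$, the scalar product with $2^{k+N}h\otimes e_{k+N}$ gives
\[
1\le\sum_{j>k}\min\{1,2^{k+N-j}\}\max\{2^j\|g_j\|_{Y_0},\|g_j\|_{Y_1}\}\lesssim N^{1/2}\|(g_j)\|_\be.
\]
Letting $k\to\infty$ and then $N\to\infty$ shows that the two norms are not equivalent.
\end{remark}

\section{Proof of Theorem \ref{thm:linear}: linear right inverses}\label{sec:linear}

Let $\delta_1<0<\delta_0$. We use the notation of Section \ref{sec:interp}, and we put $(\Delta b)_j=b_j-b_{j-1}$ with $b_{-1}=0$. The commutator argument in the next proof is modeled on Sjöstrand's approach to Wiener's lemma \cite{Sj}.

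\begin{proposition}\label{prop:split}
For a Banach couple $Z$ and any $r\in[1,\infty]$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $Z$ has property $(L_\theta)$.
\item $\Sigma:\bs_r(Z)\to T_r(Z)$ has a right inverse.
\item $\Delta$ has a left inverse on $\bs_r(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} The operator $\Delta$ is bounded and injective on $\bs_r$, and $\Sigma\Delta=0$. If $\Sigma y=0$, then $b=-a$ in \eqref{eq:partial}. Hence $y=\Delta b$ with $\|b\|_{\bs_r}\lesssim\|y\|_{\bs_r}$. So $\Delta$ is an isomorphism onto $\ker\Sigma$, and both (2) and (3) say that $\ker\Sigma$ is complemented.

\emph{Step 2.} We show that (3) does not depend on $r$. Let $L$ be a left inverse of $\Delta$ on $\bs_r$, and let $v\in[1,\infty]$ satisfy $\sigma=|\frac1r-\frac1v|<1$. Choose a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\chi(\cdot-k)^2=1$. For $N\in\N$ let $\chi_k$ be multiplication by the sequence $\chi_k(j)=\chi(j/N-k)$, and let $\Lambda_k=\{j:|j-kN|\le N\}$. Each $j$ lies in at most three of these sets. The locally finite sum $L_N=\sum_k\chi_kL\chi_k$ is defined on all sequences in $Z_0\cap Z_1$, and
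\[
L_N\Delta=I+\sum_k\chi_kL(\chi_k\Delta-\Delta\chi_k),\qquad \big((\chi_k\Delta-\Delta\chi_k)b\big)_j=(\chi_k(j-1)-\chi_k(j))b_{j-1}.
\]
For sequences supported in $\Lambda_k$, passing from $\bs_v$ to $\bs_r$ and back costs a factor $(2N+1)^\sigma$, by H\"older's inequality. Therefore
\[
\|\chi_kL\chi_kb\|_{\bs_v}\lesssim N^\sigma\|\one_{\Lambda_k}b\|_{\bs_v},\qquad
\|\chi_kL(\chi_k\Delta-\Delta\chi_k)b\|_{\bs_v}\lesssim N^{\sigma-1}\|\one_{\Lambda_k}b\|_{\bs_v}.
\]
By bounded overlap, $L_N$ is bounded on $\bs_v$, and $\|L_N\Delta-I\|\lesssim N^{\sigma-1}$ on $\bs_v$. For large $N$, the operator $(L_N\Delta)^{-1}L_N$ is a left inverse of $\Delta$ on $\bs_v$. If $\{r,v\}=\{1,\infty\}$, we pass through the exponent $2$.

\emph{Step 3.} It remains to compare (1) with (2) for $r=\infty$. It suffices to have \eqref{eq:L} at the points $\tau_j=2^{-j(\delta_0-\delta_1)}$, where it reads
\[
2^{j\delta_0}\|x-V(\tau_j)x\|_{Z_0}+2^{j\delta_1}\|V(\tau_j)x\|_{Z_1}\le C\|x\|_{T_\infty(Z)}.
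\]
Given a right inverse $R$, this holds for $V(\tau_j)x=\sum_{l\le j}(Rx)_l$ by \eqref{eq:partial}. Given $V$, the map $x\mapsto\Delta(V(\tau_j)x)_j$ is a right inverse.
\end{proof}

We next show that a nondegenerate couple has vectors concentrated at arbitrarily high levels. This is a variant of a fact going back to Levy \cite{Le}.

\begin{lemma}\label{lem:blocks}
If $X_0\cap X_1$ is not closed in $X_0$, then there are $c>0$, an infinite set $\mathcal J\subseteq\N$ and vectors $x_j\in X_0\cap X_1$ with $J_j(x_j)\le1$ and $K_j(x_j)\ge c$ for $j\in\mathcal J$.
\end{lemma}

\begin{proof}
Suppose not. Choose $N$ with $2^{1-N\delta_0},2^{1+N\delta_1}\le\frac14$, and then $\e>0$ with $2^{N\delta_0}\e,2^{-N\delta_1}\e\le\frac14$. There is $j_0\ge N$ such that $j\ge j_0$ and $J_j(x)\le1$ imply $K_j(x)<\e$. For such $j$ and $x$, write $x=a+b$ with $2^{j\delta_0}\|a\|_{X_0}+2^{j\delta_1}\|b\|_{X_1}<\e$. Then $2^{j\delta_1}\|a\|_{X_1}\le2$ and $2^{j\delta_0}\|b\|_{X_0}\le2$.

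Let $|\cdot|$ be the quotient norm on $T_1=\Sigma\bs_1$. We obtain $|x|\le J_{j+N}(a)+J_{j-N}(b)\le\frac12$. Thus $|\cdot|\le\frac12J_j$ for all $j\ge j_0$.

Now let $x\in T_1$ be arbitrary. Splitting a representation $x=\sum_jy_j$ with $\sum_jJ_j(y_j)\le\frac32|x|$ at $j_0$, we get $x=x'+x''$ with $J_0(x')\le C|x|$ and $|x''|\le\frac34|x|$. Iteration gives $J_0(x)\le4C|x|$. Hence $\|x\|_{X_1}\le4CJ_j(x)$ for all $x\in X_0\cap X_1$ and all $j$. Choosing $j$ with $4C2^{j\delta_1}<1$, we find $\|x\|_{X_1}\lesssim\|x\|_{X_0}$. So $X_0\cap X_1$ is closed in $X_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Write $n=d-1$, $X=(X_0,X_1)$, $\T=\B_0\cap T_r(Y)$ and $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$. By Theorem \ref{thm:seq}, we have to decide when $\Sigma:\be\to\T$ has a right inverse.

\emph{Step 1: sufficiency.} Assume (a). Then $\|x\|_{X_1}\lesssim\|x\|_{X_0}$ on $X_0\cap X_1$, and every $g\in\Sigma\be$ takes its values in this closed subspace of $X_0$. This settles the case $n=0$. For $n\ge1$ we have $p_0\le p_1$, and Young's convolution inequality gives $\|S'_jg\|_{Y_1}\lesssim2^{j(n/p_0-n/p_1)}\|S'_jg\|_{Y_0}$. By \eqref{eq:emb} and the accompanying condition on $r_0,r_1$, the map $g\mapsto(S'_jg)_j$ is a right inverse.

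Assume (b). We claim that $Y$ has property $(L_\theta)$. For $n=0$ there is nothing to show. For $n\ge1$ we have $p_0=p_1=p$, so $\bs_p(Y)=L^p(\R^n;\bs_p(X))$ by Fubini's theorem. A left inverse of $\Delta$ on $\bs_p(X)$, applied pointwise, is one on $\bs_p(Y)$, and the claim follows from Proposition \ref{prop:split}. The same proposition now gives a right inverse $R:T_r(Y)\to\bs_r(Y)$. With $y=Rg$, formula \eqref{eq:gj} defines a right inverse from $\T$ to $\be$.

In the remaining steps we assume that $R:\T\to\be$ is a right inverse and that (a) fails, and we derive (b).

\emph{Step 2: test functions.} We distinguish two cases. If $X_0\cap X_1$ is not closed in $X_0$, take $\mathcal J$ and $x_j$ from Lemma \ref{lem:blocks} and put $\kappa=0$. If it is closed, then the embedding in (a) fails. Hence $n\ge1$, $p_0\ne p_1$, and
\[
\kappa=\frac{\delta_0-\delta_1}{n/p_0-n/p_1}
\]
satisfies either $\kappa<1$, or $\kappa=1$ and $r_0>r_1$. In this case let $\mathcal J=\N$, and let all $x_j$ equal a fixed $x\in X_0\cap X_1$, $x\ne0$.

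Fix a real $\phi\in C_c^\infty(\R^n)$ with $\|\phi\|_{L^2}=1$ (for $n=0$, let $\phi=1$). In both cases put
\[
f_j=2^{\kappa jn/p}\phi(2^{\kappa j}\cdot)\otimes x_j,\qquad j\in\mathcal J.
\]
With $J_j,K_j$ now taken in the couple $Y$, and with $\kappa_+=\max\{\kappa,0\}$, we claim that
\begin{equation}\label{eq:test}
J_j(f_j)\lesssim1,\qquad K_j(f_j)\ge c_1>0,\qquad
2^{k\delta_0}\|S'_kf_j\|_{Y_0}\lesssim2^{-(1-\kappa_+)j\delta_0}\,2^{-|k-\kappa_+j|\delta_0}.
\end{equation}
In the first case, the first bound is clear, and the second follows by integrating against $\phi$. In the second case $\kappa(n/p_i-n/p)=\delta_i$, which gives the first bound. Integration against $2^{\kappa jn/p'}\phi(2^{\kappa j}\cdot)$ then maps $Y_i$ to $X_i$ with norm $\lesssim2^{j\delta_i}$, and it maps $f_j$ to $x$. This gives the second bound. The third follows in both cases from $\|S'_kf_j\|_{Y_0}\lesssim2^{-j\delta_0}\min\{1,2^{(\kappa_+j-k)m}\}$, with an integer $m\ge2\delta_0$.

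\emph{Step 3: the images of the test functions.} There are $N\in\N$ and $c_2>0$ with the following property. If $j\in\mathcal J$ and $f$ is a translate of $f_j$ with support $\Omega$, then there is $l$ such that
\begin{equation}\label{eq:large}
|l-j|\le N\qquad\text{and}\qquad 2^{l\delta_i}\|\one_\Omega(Rf)_l\|_{Y_i}\ge c_2\quad\text{for both }i=0,1.
\end{equation}
Indeed, $\|f\|_\T\lesssim1$ by \eqref{eq:test} and Lemma \ref{lem:means}. So $y_l=\one_\Omega(Rf)_l$ satisfies $J_l(y_l)\lesssim1$ and $\sum_ly_l=f$. Consequently
\[
c_1\le K_j(f)\le\sum_l\min_{i}2^{j\delta_i}\|y_l\|_{Y_i},
\]
and the $l$th term is $\lesssim\min_i2^{(j-l)\delta_i}$. For large $N$, the terms with $|l-j|>N$ contribute at most $c_1/2$. One of the others is at least $c_1/(4N+2)$, and \eqref{eq:large} follows.

We will combine this with the fact that, in any normed space, the average of $\|\sum_m\e_mv_m\|$ over all signs $\e_m=\pm1$ is at least $\max_m\|v_m\|$.

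\emph{Step 4: $r_0=r_1$.} Choose $j_1<\dots<j_M$ in $\mathcal J$ with gaps larger than $2N$, and let $g_\e=\sum_m\e_mf_{j_m}$. Lemma \ref{lem:means} for the pair $(r,r)$ gives $\|g_\e\|_{T_r(Y)}\lesssim M^{1/r}$. By \eqref{eq:test}, $\|g_\e\|_{\B_0}\lesssim1$ if $\kappa<1$. If $\kappa=1$, then $r_0>r$ and $\|g_\e\|_{\B_0}\lesssim M^{1/r_0}\le M^{1/r}$. Thus $\|Rg_\e\|_\be\lesssim M^{1/r}$ in all cases.

The levels $l_m$ which \eqref{eq:large} assigns to the $f_{j_m}$ are distinct, and the average of $2^{l_m\delta_i}\|(Rg_\e)_{l_m}\|_{Y_i}$ over all signs is at least $c_2$. The triangle inequality in $\ell^{r_i}$ now yields
\[
c_2M^{1/r_i}\lesssim M^{1/r},\qquad i=0,1,\quad M\in\N.
\]
So $1/r_i\le1/r$ for both $i$, and \eqref{eq:theta} forces $r_0=r_1$. In particular $\kappa<1$.

\emph{Step 5: $p_0=p_1$ if $n\ge1$.} As $\kappa<1$, for given $M$ there is $j\in\mathcal J$ with $\|f_j\|_{\B_0}\le1/M$. Let $f^1,\dots,f^M$ be translates of $f_j$ with disjoint supports, and let $g_\e=\sum_m\e_mf^m$. Then $\|g_\e\|_{Y_i}\lesssim M^{1/p_i}2^{-j\delta_i}$, whence
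\[
\|Rg_\e\|_\be\lesssim\|g_\e\|_{\B_0}+\|g_\e\|_{Y_0}^{1-\theta}\|g_\e\|_{Y_1}^\theta\lesssim M^{1/p}.
\]
At least $M/(2N+1)$ of the translates satisfy \eqref{eq:large} with the same $l$. For the support $\Omega$ of each of them, the average of $2^{l\delta_i}\|\one_\Omega(Rg_\e)_l\|_{Y_i}$ is at least $c_2$. The triangle inequality in $\ell^{p_i}$ gives $M^{1/p_i}\lesssim M^{1/p}$ for both $i$. Hence $p_0=p_1$.

\emph{Step 6: property $(L_\theta)$.} The map $x\mapsto\phi\otimes x$ is bounded from $T_r(X)$ to $\T$. Since $r_0=r_1=r$, the map
\[
x\mapsto\Big(\int_{\R^n}\phi\,\big(R(\phi\otimes x)\big)_j\,dz'\Big)_j
\]
is a right inverse of $\Sigma:\bs_r(X)\to T_r(X)$. Proposition \ref{prop:split} completes the proof.
\end{proof}

Recall that a densely defined operator $A$ on $X$ is positive if $\|(\lambda+A)^{-1}\|\le C/(1+\lambda)$ for $\lambda\ge0$, and that $D_A(\beta,v)=(X,D(A^m))_{\beta/m,v}$ for any integer $m>\beta$.

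\begin{proof}[Proof of Corollary \ref{cor:positive}]
Take $X_0=X$ and $X_1=D_A(\beta,v)$. The trace spaces are given by Theorem \ref{thm:main} and, with $\theta=\delta/\alpha$, by reiteration.

For the right inverses we recall why the couple is quasi-linearizable. For $\lambda\ge1$ and an integer $m>\beta$, put $U=A(\lambda+A)^{-1}$ and $V=(1-U^m)^m$. As polynomials in $U$, the operator $V$ is divisible by $(1-U)^m=\lambda^m(\lambda+A)^{-m}$, and $1-V$ is divisible by $U^m$. Hence $\|V\|_{X\to D(A^m)}\lesssim\lambda^m$ and $\|1-V\|_{D(A^m)\to X}\lesssim\lambda^{-m}$. Moreover, $V$ is uniformly bounded on $X$ and on $D(A^m)$. By interpolation, $V$ is uniformly bounded on $X_1$, $\|V\|_{X\to X_1}\lesssim\lambda^\beta$ and $\|1-V\|_{X_1\to X}\lesssim\lambda^{-\beta}$. Writing $V=V(\tau)$ with $\tau=\lambda^{-\beta}$, we get
\[
\|x-V(\tau)x\|_{X_0}+\tau\|V(\tau)x\|_{X_1}\lesssim K(\tau,x),\qquad 0<\tau\le1.
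\]
This implies $(L_\theta)$, so Theorem \ref{thm:linear}(b) applies. In the critical case, the choice $b_k=V(\tau_k)x$ makes the construction in the proof of Theorem \ref{thm:weights} linear.
\end{proof}

\begin{example}\label{ex:lp}
For $1\le b<a\le\infty$, the couple $(\ell^a,\ell^b)$ has property $(L_\theta)$ for no $\theta$. Indeed, $\ell^c\hookrightarrow T_\infty$ for $\frac1c=\frac{1-\theta}a+\frac\theta b$. By Pitt's theorem, an operator $V(\tau):\ell^c\to\ell^b$ as in \eqref{eq:L} is compact, so $V(\tau)e_k\to0$ in $\ell^b$ and in $\ell^a$. Then \eqref{eq:L} gives $1\lesssim\tau^\theta$ for all $\tau\le1$, which is false.
\end{example}

\begin{example}\label{ex:theta}
There is a couple which has property $(L_\theta)$ if and only if $\theta\ne\frac12$. Let $H$ be a closed uncomplemented subspace of a Banach space $E$. For a sequence $x=(x^k)_{k\ge0}$ in $E$ put $\sigma x=\sum_kx^k$, and let
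\[
X_0=\ell^1_{-1}(E),\qquad X_1=\{x\in\ell^1_1(E):\sigma x\in H\}.
\]

Let $\theta\ne\frac12$ and $\|x\|_{T_\infty}\le1$. Then $\|x^k\|\le2^kK(4^{-k},x)\le2^{k(1-2\theta)}$. If $\theta>\frac12$, take $\theta'\in(\frac12,\theta)$. The space $(X_0,X_1)_{\theta',1}$ contains $x$, it contains $X_1$ densely, and $\sigma$ is continuous on it by the same estimate. Hence $\sigma x\in H$ in this case. Define
\[
V(4^{-j})x=(x^0,\dots,x^{j-1},v,0,\dots),\qquad
v=\begin{cases}\sum_{k\ge j}x^k,&\theta>\frac12,\\ -\sum_{k<j}x^k,&\theta<\frac12.\end{cases}
\]
Then $V(4^{-j})x\in X_1$ and $\|v\|\lesssim2^{j(1-2\theta)}$. Summing geometric series gives \eqref{eq:L}.

Now suppose that $(L_{1/2})$ holds. Take $\delta_0=1$ and $\delta_1=-1$, and let $R:T_1\to\bs_1$ be the right inverse from Proposition \ref{prop:split}. Write $e[k]$ for the sequence with the single entry $e\in E$ at position $k$. For $M\in\N$ put
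\[
x_e=e[0]-e[M]=\sum_{j<M}(e[j]-e[j+1]).
\]
The second expression shows $\|x_e\|_{T_1}\lesssim M\|e\|$, and the first shows $\|x_e\|_{T_1}\lesssim\|e\|$ for $e\in H$. Form $a_j,b_j$ from $y=Rx_e$ as in \eqref{eq:partial}. For $j<M$,
\[
\|\sigma b_j-e\|=\Big\|\sum_{k>j}b_j^k-\sum_{k\le j}a_j^k\Big\|\le2^{-j}\|b_j\|_{X_1}+2^j\|a_j\|_{X_0}.
\]
By \eqref{eq:partial}, $Pe=M^{-1}\sum_{j<M}\sigma b_j$ defines a bounded operator $P:E\to H$ with $\|Pe-e\|\lesssim\|e\|/M$ on $H$. For large $M$, the operator $(P|_H)^{-1}P$ is a projection onto $H$, a contradiction.
\end{example}

\section{A critical exponent in the two-phase Stefan problem}\label{sec:stefan}

Let $p,q\in(1,\infty)$. In the $L^p$-$L^q$-approach to the Stefan problem with Gibbs--Thomson correction, the height function of the interface is sought in the restriction to $\R_+$ of
\[
\E_h=F^{3/2-1/(2q)}_{p,q}(\R;L^q)\cap F^{1-1/(2q)}_{p,q}(\R;H^{2,q})\cap L^p(\R;B^{4-1/q}_{q,q}),
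\]
where the inner spaces are taken over $\R^n$. By \cite[Proposition 5.2]{MV14}, the trace space is $B^{6-2/q-4/p}_{q,p}$ for $1-\frac1{2q}<\frac1p$, and $B^{4-1/q-2/p}_{q,p}$ on the other side of this threshold. At the threshold both formulas give $B^2_{q,p}$. The next result shows that this is not the trace space: for $h$ with spectrum in $2^k\le|\xi|\le2^{k+1}$, the trace norm is $\eqsim k^{-1/p'}\|h\|_{B^2_{q,p}}$.

\begin{proposition}
If $1-\frac1{2q}=\frac1p$, then $\tr(\E_h)=(L^q,H^{2,q})_{\log,p}$, and there is a bounded linear right inverse.
\end{proposition}

\begin{proof}
The three spaces have $\delta_0=\frac12$, $\delta_1=0$ and $\delta_2=-\frac1p$, and $4-\frac1q=2+\frac2p$. Theorem \ref{thm:main}(ii), applied to the first two spaces, gives the continuity of the trace. By \eqref{eq:sandwich} and Theorem \ref{thm:seq}, it remains to decompose $h\in(L^q,H^{2,q})_{\log,p}$, boundedly and linearly, as $h=\sum_jh_j$ with
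\begin{equation}\label{eq:stefan}
(h_j)\in\ell^p_{1/2}(L^q)\cap\ell^p(H^{2,q})\cap\ell^p_{-1/p}(B^{2+2/p}_{q,q}).
\end{equation}
With the operators $P_a$ on $\R^n$, put
\[
G_j=4\int_{1/4}^{1/2}P_{j\sigma}h\,d\sigma,\qquad h_0=G_0,\qquad h_j=G_j-G_{j-1}\quad(j\ge1).
\]
Then $\sum_jh_j=h$ in $L^q$. For $j\ge1$, $G_j$ is the integral of $P_ah$ against the density $\frac4j\one_{[j/4,j/2]}(a)$, and consecutive densities differ by $O(1/j)$ in $L^1(\R)$. The operators $P_a$ are uniformly bounded on $H^{2,q}$, and $\|P_a\|_{L^q\to H^{2,q}}\lesssim4^a$. Therefore
\[
\|h_j\|_{H^{2,q}}\lesssim\frac1{j+1}\sup_{0\le a\le j/2}\|P_ah\|_{H^{2,q}}\lesssim\frac{2^jK(2^{-j},h)}{j+1},\qquad j\ge0.
\]
The $\ell^p$-norm of the right-hand side is $\lesssim\|h\|_{(L^q,H^{2,q})_{\log,p}}$.

The spectrum of $h_j$ lies in $|\xi|\le2^{1+j/2}$, and for $j\ge1$ also in $|\xi|\ge2^{(j-1)/4}$. Summing $\|S_kh_j\|_{L^q}\lesssim4^{-k}\|h_j\|_{H^{2,q}}$ over the relevant $k$, we obtain
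\[
2^{j/2}\|h_j\|_{L^q}+2^{-j/p}\|h_j\|_{B^{2+2/p}_{q,q}}\lesssim\|h_j\|_{H^{2,q}}.
\]
This proves \eqref{eq:stefan} with the required estimate.
\end{proof}

\end{document}
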